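\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pre}{\overline{\mathsf{Q}}}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\EXP}{\textsc{ExpTime}}

\begin{document}

\title{The decision problem for prenex G\"odel logics:\\
classifying validity and satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every closed set $V\subseteq[0,1]$ containing $0$ and $1$ determines a first-order G\"odel logic, with or without the projection operator~$\Delta$. We determine, for all these logics, the quantifier prefixes for which validity is decidable. For infinite $V$ they are the prefixes with at most one existential quantifier and, in the absence of function symbols, the prefixes $\forall^*\exists^*$. The first class is \EXP-complete for every $V$, with arbitrary function symbols, although Herbrand's theorem may fail for it. The main step is an algorithm that solves order constraints on infinite trees over an arbitrary fixed linear order. For standard G\"odel logic with $\Delta$ a separate argument yields the classification for 1-satisfiability.
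\end{abstract}

\section{Introduction}

In classical logic one knows exactly which quantifier prefixes admit a terminating proof search~\cite{BGG}. Without identity and function symbols, the maximal prefix classes with decidable validity problem are the Bernays--Sch\"onfinkel class $\forall^*\exists^*$ and the G\"odel class $\forall^*\exists^2\forall^*$. With arbitrary function symbols only $\forall^*\exists\forall^*$ remains. The results for satisfiability follow by duality.

We consider the same question for G\"odel logics. These are the many-valued logics $\G_V$ whose truth values form a closed set $V\subseteq[0,1]$ and whose connectives depend only on the order of~$V$. We write $\G_V^\Delta$ for the extension by the operator $\Delta$, which tests for the value~$1$. For $V=[0,1]$, Baaz, Ciabattoni and Ferm\"uller~\cite{BCF12} translate prenex formulas into order clauses. This gives semi-decision procedures for validity and for unsatisfiability, two problems that are no longer dual. For countably infinite $V$ not even that is possible, since the valid prenex formulas are not recursively enumerable~\cite{BPZ07}. Undecidability is known for monadic and two-variable fragments of many of these logics~\cite{BCF07,BCP09,Ryb}. The closest positive result is due to Gamsakhurdia, Baaz and Loli\'c~\cite{GBL}, who show that the Bernays--Sch\"onfinkel class is decidable in every~$\G_V$.

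Our aim is a complete classification of prefixes. We prove that validity of $\forall^*\exists\forall^*$ sentences is decidable in exponential time in \emph{every} G\"odel logic, even with $\Delta$ and arbitrary function symbols. For infinite $V$, this class and the Bernays--Sch\"onfinkel class exhaust the decidable prefixes. Thus, without function symbols, the borderline is that of classical logic \emph{with} identity~\cite{Gol}, while function symbols are tolerated as in classical logic \emph{without} identity. For 1-satisfiability in $\G^\Delta_{[0,1]}$, and for many other $V$, we prove the dual classification.

Most of the work lies in the positive results. The class $\forall^*\exists\forall^*$ lacks the finite model property, and its valid sentences depend on the infinite orders that embed into~$V$. We reduce it to order constraints on infinite trees. Such constraints have been studied over dense orders and over the integers~\cite{DD,CKL,LOS,DQ}, and for words over more general orders~\cite{ST}. We show that on trees they can be solved in exponential time over every fixed linear order, a result of independent interest.

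The paper is organized as follows. Section~\ref{sec:G} fixes the semantics, and Section~\ref{sec:trans} gives the translation into constraints on trees. In Subsection~\ref{ss:schemes} we use Laver's theorem to approximate any countable scattered order by a finite expression. Subsections~\ref{ss:ann} and~\ref{ss:reg} show that the constraints cannot detect the error of this approximation, and decide them. Section~\ref{sec:sat} treats satisfiability, where a supremum need not be attained and infinitely many copies of each Skolem function are needed. Section~\ref{sec:class} contains the undecidability results and the classification, Theorem~\ref{th:main}.

\section{G\"odel Logics with $\Delta$}\label{sec:G}

A \emph{G\"odel set} is a closed set $V\subseteq[0,1]$ containing $0$ and~$1$. A \emph{$V$-interpretation} has a non-empty domain $D$, interprets function symbols as usual, and interprets $n$-ary predicate symbols by maps $D^n\to V$. There is no identity predicate. The value $\val{A}$ of a formula is computed by reading $\bot,\top,\wedge,\vee,\forall,\exists$ as $0,1,\min,\max,\inf,\sup$, and by
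\[
\val{A\to B}=\begin{cases}1&\text{if }\val A\le\val B\\ \val B&\text{otherwise,}\end{cases}
\qquad
\val{\Delta A}=\begin{cases}1&\text{if }\val A=1\\0&\text{otherwise.}\end{cases}
\]
We write $\neg A$ for $A\to\bot$. A sentence is \emph{valid} in $\G_V^\Delta$ if it has value $1$ in all $V$-interpretations, and \emph{1-satisfiable} if it has value $1$ in at least one. The logic $\G_V$ is the $\Delta$-free part of $\G_V^\Delta$.

\subsection{Order Formulas}

\begin{defi}
An \emph{order formula} is a Boolean combination of comparisons $A\le B$ and $A<B$ between atoms, where $\bot$ and $\top$ count as $0$-ary atoms. Comparisons refer to truth values. The Boolean connectives, and any quantifiers in front of an order formula, are read classically. A \emph{$V$-model} of such a sentence is a $V$-interpretation that makes it true.
\end{defi}

We represent order formulas by Boolean circuits. The value of a quantifier free formula $M$ is $0$, $1$, or the value of one of its atoms, and which of these it is depends only on their relative order. Hence, for an atom $c$, the statements $\val M\le c$ and $c<\val M$ are order formulas computable in polynomial time.

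\subsection{Prenex Formulas}

Let $\pre^d$ be the prefix obtained from $\pre$ by exchanging $\forall$ and~$\exists$.

\begin{lem}\label{lem:thr}
Let $F=\pre M$ be a prenex sentence. In any $V$-interpretation, $\val F<1$ iff $\pre^d(\val M\le c)$ holds for some $c\in V\setminus\{1\}$. Equivalently, $\val F=1$ iff $\pre(c<\val M)$ holds for all $c\in V\setminus\{1\}$.
\end{lem}

\begin{proof}
By induction on the prefix, $\pre^d(\val M\le c)$ implies $\val F\le c$, and $\val F<e$ implies $\pre^d(\val M<e)$ for every real~$e$. If $\val F<1$, choose $e$ with $\val F<e<1$ and put $c=\max(V\cap[0,e])$.
\end{proof}

\begin{exa}
The sentence $\exists y\forall z(P(y)\to P(z))$ is valid iff $V$ has no infinite descending sequence. The sentence $\exists y\forall z(P(z)\to P(y))$ is valid iff $V$ has no infinite ascending sequence bounded away from~$1$. Both are valid for $V_\uparrow=\{1-1/n\mid n\ge1\}\cup\{1\}$, only the second for $V_\downarrow=\{1/n\mid n\ge 1\}\cup\{0\}$, and neither for $[0,1]$. For infinite $V$ neither has a valid Herbrand disjunction, since $V$ contains finite chains of every length.
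\end{exa}

\section{Translation into Tree Systems}\label{sec:trans}

By Lemma~\ref{lem:thr} and classical Skolemization, a sentence $\forall\bar x\exists y\forall\bar z\,M(\bar x,y,\bar z)$ fails to be valid in $\G_V^\Delta$ iff
\begin{equation}\label{eq:sk}
\forall y\,\bigl(\val{M(\bar a,y,\bar h(y))}\le c\ \wedge\ c<\top\bigr)
\end{equation}
has a $V$-model. Here $\bar a,\bar h$ are Skolem symbols and $c$ is a new $0$-ary predicate. We show that the ground instances of an order formula in one variable can be arranged in finitely many trees. The decomposition of terms used for this is familiar from resolution for one-variable clauses~\cite{SV}.

\begin{defi}
A \emph{tree system} consists of positive integers $r,m,k$, given in unary, and quantifier free formulas $\theta_0,\dots,\theta_k$ in the language of linear orders. The formula $\theta_0$ has $mr$ variables and the others have~$2r$. Consider the forest of $m$ infinite $k$-ary trees, and write $\alpha j$ for the $j$-th child of a node~$\alpha$. A \emph{solution} in a linear order $L$ assigns a tuple $\tau(\alpha)\in L^r$ to every node, so that the root tuples satisfy $\theta_0$ and $\theta_j(\tau(\alpha),\tau(\alpha j))$ holds for all $\alpha$ and $1\le j\le k$.
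\end{defi}

\begin{rem}\label{rem:P}
We may assume that the only predicate symbol of positive arity is a monadic~$P$. Indeed, replace each atom $R(\bar t)$ of positive arity by $P(g_R(\bar t))$, with $g_R$ new. An interpretation of the new formula yields one of the old by setting $R=P\circ g_R$. Conversely, pass from the domain $D$ to $D\times V$. Let the old functions act on first components, let $g_R$ put the value of $R$ on the first components into the second component, and let $P$ read the second component. We then identify a term $t$ with the atom~$P(t)$.
\end{rem}

A \emph{context} is a term other than $y$ that contains $y$ and no other variable. It is \emph{irreducible} if it is not of the form $s(u(y))$ for contexts $s,u$. Every context can be written, in polynomial time, as a composition of irreducible ones.

\begin{lem}\label{lem:unif}
Let $s\ne s'$ be irreducible contexts. There is at most one pair of ground terms with $s(t)=s'(t')$. It contains only symbols from $s$ and $s'$ and can be computed in polynomial time.
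\end{lem}

\begin{proof}
Strip common head symbols from the equation $s(x)=s'(y)$. Unless two symbols clash, we get equations of the forms $x=u(y)$ and $u(x)=y$, where $u$ is a subterm of $s'$ or $s$, respectively. Both variables occur in this system. If every $u$ is ground, the equations determine $x$ and~$y$.

Otherwise we may assume that one equation is $x=u(y)$ with $y$ occurring in~$u$. It remains to solve $s(u(y))=s'(y)$. The two sides differ, because $s'$ is irreducible and $s\ne s'$. At an outermost position where they differ we find a clash or an equation $y=u'$ with $u'\neq y$. Such an equation has a solution only if $u'$ is ground, and then it determines~$y$.
\end{proof}

\begin{prop}\label{prop:trans}
From an order formula $\varphi(y)$ in one variable one can compute in polynomial time a tree system such that, for every G\"odel set $V$, the system has a solution in $V$ iff $\forall y\,\varphi$ has a $V$-model.
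\end{prop}

\begin{proof}
Apply Remark~\ref{rem:P}. Choose distinct irreducible contexts $s_1,\dots,s_k$, with $k\ge1$, from which all contexts compared in $\varphi$ are composed. For words over $\{1,\dots,k\}$ put $s_\varepsilon(y)=y$ and $s_{jw}(y)=s_w(s_j(y))$. Choose a word for every non-ground term compared in~$\varphi$, and let $U$ consist of $\varepsilon$ and all suffixes of these words. Let $E$ be the closure under subterms of the following ground terms: one constant, the ground terms compared in $\varphi$, and all terms with two different representations $s_j(t)$. By Lemma~\ref{lem:unif}, $E$ has polynomial size.

A tuple $\tau$ has a coordinate $\tau_w$ for every $w\in U$. It also has a \emph{global} coordinate for every member of $E$ and every $0$-ary atom, including $\bot$ and~$\top$. For $j\geq1$ the formula $\theta_j(\tau,\tau')$ says:
\begin{itemize}
\item $\tau$ satisfies $\varphi$, with $s_w(y)$ read as $\tau_w$;
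\item in $\tau$ we have $\bot<\top$, and all coordinates lie weakly between these two;
\item $\tau$ and $\tau'$ have the same global coordinates, and $\tau_{jw}=\tau'_w$ for $jw\in U$.
\end{itemize}
There is one root for each $e\in E$. The formula $\theta_0$ says that the roots share their global coordinates, and that the coordinate $\varepsilon$ of the root $e$ equals the global coordinate~$e$. It also says that $\theta_j$ holds between the roots $e$ and $s_j(e)$ whenever both are in~$E$.

A $V$-model yields a solution: at the node reached from the root $e$ along a word $w'$, take the values of the instance $\varphi(s_{w'}(e))$ and of the terms $s_w(s_{w'}(e))$.

Conversely, let $\tau$ be a solution. We may move the values of $\bot$ and $\top$ to $0$ and~$1$. Assign a node $\alpha_t$ to each ground term $t$ by induction. If $t\in E$, take its root. If $t=s_j(t')\notin E$, this representation is unique, and we take $\alpha_{t'}j$. In the remaining case take any root. Then $\theta_j(\tau(\alpha_t),\tau(\alpha_{s_j(t)}))$ holds for all $t$ and~$j$. Give $P(t)$ the value $\tau(\alpha_t)_\varepsilon$, and give the $0$-ary atoms their global values. By induction on $w$, the atom $P(s_w(t))$ has the value $\tau(\alpha_t)_w$. So this Herbrand interpretation satisfies every $\varphi(t)$.
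\end{proof}

\section{Solving Tree Systems}\label{sec:solve}

\subsection{Approximating Scattered Orders}\label{ss:schemes}

We write $A^*$ for the reverse of a linear order $A$, and $A\cdot B$ for the sum of $B$ copies of~$A$. An order is \emph{scattered} if $\Q$ does not embed into it. A sum $K_0+K_1+\cdots$ (of \emph{sign}~$+$) or $\cdots+K_1+K_0$ (of sign~$-$) is \emph{recurrent} if each $K_i$ embeds into infinitely many~$K_j$. Let $\mathcal H$ be the least class that contains the one-element order $1$ and is closed under recurrent sums.

\begin{thm}[Laver~\cite{Lav}]\label{th:laver}
Every class of countable linear orders has a finite subclass such that each member of the class contains a copy of a member of the subclass. Every non-empty countable scattered order is a finite sum of members of~$\mathcal H$.
\end{thm}

\begin{defi}
\emph{Simple schemes} are the expressions $1$ and $(\sigma_1+\dots+\sigma_l)\cdot\mathsf K$, where $l\geq 1$, the $\sigma_i$ are simple schemes, and $\mathsf K$ is one of $\omega,\omega^*,\sW,\sW^*,\sS$. A \emph{scheme} is a finite sum of simple schemes. An \emph{instance} of a scheme arises by substituting a non-empty countable well-order for $\sW$ and a non-empty countable scattered order for~$\sS$. For $n\ge1$, $\sigma[n]$ is the instance of $\sigma$ with $\sW=\omega^n$ and $\sS=(\omega^*\cdot\omega)^n$.
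\end{defi}

Any countably many instances of a scheme embed into a single one, obtained by summing the substituted orders along~$\omega$. Note also that the lexicographic power $\Z^n$ embeds into $(\omega^*\cdot\omega)^n$.

\begin{lem}\label{lem:scheme}
For every non-empty countable scattered order $L$ there is a scheme $\sigma$ such that $L$ embeds into some instance of $\sigma$ and every $\sigma[n]$ embeds into~$L$.
\end{lem}

\begin{proof}
By Theorem~\ref{th:laver} we may assume $L\in\mathcal H$. Call the simple schemes without $\sW$ and $\sS$, and the orders they denote, \emph{basic}. The basic order $(A_1+\dots+A_l)\cdot\omega$ has sign $+$ and \emph{components} $A_1,\dots,A_l$; with $\omega^*$ the sign is~$-$. If $\sigma$ is simple, then $\sigma[n]$ is basic.

By Theorem~\ref{th:laver} there is a finite set $O$ of basic orders such that no member of $O$ embeds into $L$, while every basic order containing no member of $O$ does. Let $\Phi$ be the closure of $O\cup\{1\}$ under components. For an order $K$ and a set $C\subseteq\Phi$ put
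\begin{align*}
\col(K)&=\{A\in\Phi\mid A\text{ embeds into }K\},\\
\delta_\pm(C)&=C\cup\{A\in\Phi\mid A\text{ has sign $\pm$ and all its components are in }C\}.
\end{align*}
A basic order of sign $+$ embeds into each of its non-empty final segments, and one of sign $-$ into each of its non-empty initial segments. Therefore $\col(K+K')=\col(K)\cup\col(K')$. Moreover, for a recurrent sum $K$ of sign $\pm$ with summands $K_i$,
\begin{equation}\label{eq:col}
\col(K)=\delta_\pm\Bigl(\bigcup_i\col(K_i)\Bigr).
\end{equation}
The inclusion $\supseteq$ follows from recurrence. For $\subseteq$, suppose the sum has sign $+$ and let $A\in\col(K)$. If $A$ is $1$ or has sign $-$, it has a copy that is bounded above in $K$, and so it embeds into some~$K_i$. If $A$ has sign $+$, the same applies to each of its components. The case of a sum of sign $-$ is symmetric.

For each $C\subseteq\Phi$ containing $1$ we define a finite set $\Sigma_C$ of simple schemes, by induction on~$|C|$. Write $\sum X$ for the sum of the members of $X$ in some order. Let $B_C$ consist of $1$ and, for $1\in C'\subsetneq C$, of the schemes
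\[
\textstyle(\sum\Sigma_{C'})\cdot\omega\ \text{ if }\delta_+(C')\subseteq C,\qquad
(\sum\Sigma_{C'})\cdot\omega^*\ \text{ if }\delta_-(C')\subseteq C.
\]
If neither $\delta_+$ nor $\delta_-$ fixes $C$, put $\Sigma_C=B_C$. Otherwise put $\Sigma_C=\{(\sum B_C)\cdot\mathsf K\}$, where $\mathsf K$ is $\sW$ if only $\delta_+$ fixes $C$, is $\sW^*$ if only $\delta_-$ does, and is $\sS$ if both do. We claim:
\begin{enumerate}
\item[(a)] $\col(\sigma[n])\subseteq C$ for all $\sigma\in\Sigma_C$ and all $n$;
\item[(b)] every $K\in\mathcal H$ with $\col(K)\subseteq C$ embeds into an instance of a member of $\Sigma_C$.
\end{enumerate}
Claim (a) follows by induction from \eqref{eq:col} and the monotonicity of~$\delta_\pm$. We prove (b) by induction on $|C|$, with a side induction on the generation of~$K$. The case $K=1$ is clear. Let $K$ be a recurrent sum of sign $\pm$ and put $C'=\bigcup_i\col(K_i)$. By \eqref{eq:col}, $\delta_\pm(C')\subseteq C$. If $C'\ne C$, all $K_i$ embed into one instance of $\sum\Sigma_{C'}$. Hence $K$ embeds into an instance of a member of $B_C$, which suffices. If $C'=C$, then $\delta_\pm$ fixes $C$, and each $K_i$ embeds into an instance of $(\sum B_C)\cdot\mathsf K$. By the choice of $\mathsf K$, the orders it stands for are closed under sums of sign~$\pm$. So $K$ embeds into such an instance as well.

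Now apply (b) to $L$ and $C=\col(L)$ to obtain $\sigma\in\Sigma_C$. As $C\cap O=\emptyset$, (a) shows that no member of $O$ embeds into the basic order $\sigma[n]$. Hence $\sigma[n]$ embeds into~$L$.
\end{proof}

For example, $1\cdot\omega+1$ is a scheme for $V_\uparrow$, and $1\cdot\sW$ is a scheme for every countable ordinal from $\omega^\omega$ onwards.

\subsection{Annotations}\label{ss:ann}

In a \emph{sorted} tree system every coordinate has one of the sorts $\sN,\sW,\sS$, and only coordinates of the same sort are compared. Its solutions are taken in triples of linear orders.

\begin{defi}
An \emph{annotation} of a (sorted) tree system specifies an order type of the $m$ root tuples that satisfies $\theta_0$. It also specifies, at each node $\alpha j$, an order type of the tuples at $\alpha$ and $\alpha j$ that satisfies~$\theta_j$. Any two of these types must agree on a tuple that they share.
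\end{defi}

Every solution induces an annotation. Conversely, choosing tuples node by node realizes every annotation in~$\Q$.

An \emph{unknown} is a pair of a node and a coordinate. For each comparison $a\le b$ in the types of an annotation draw an edge from $a$ to $b$, and call it strict if the type says $a<b$. Write $a\preceq b$ if there is a path from $a$ to $b$, and $a\prec b$ if there is one with a strict edge. Since the annotation is realized in $\Q$, the relation $\prec$ is irreflexive, and both relations agree with the specified types. A map into linear orders that sends $\preceq$ to $\le$ and $\prec$ to $<$ is a solution. A \emph{chain} is a set linearly ordered by~$\prec$.

Let $T_\alpha$ be the set of unknowns at $\alpha$ and its descendants. We will often use:
\begin{equation}\tag{$*$}
\text{every path that enters or leaves $T_\alpha$ contains an unknown at $\alpha$.}
\end{equation}
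A \emph{comb} is a sequence of unknowns $b_1,b_2,\dots$ with nodes $\alpha_1,\alpha_2,\dots$, each a descendant of the previous one, such that $b_i\in T_{\alpha_i}$, and $b_i\notin T_{\alpha_j}$ for $i<j$. The forest has bounded branching. Hence every infinite sequence of distinct unknowns has a comb as a subsequence, and every large enough finite set contains a comb of any given length.

\begin{defi}
An annotation is \emph{good} if no unknown of sort $\sN$ has an infinite chain below it, there is no infinite descending chain of sort $\sW$, and there is no chain of sort $\sS$ isomorphic to~$\Q$.
\end{defi}

Clearly a solution in $(\omega,W,S)$, with $W$ well-ordered and $S$ scattered, induces a good annotation.

\begin{lem}\label{lem:aut}
It is decidable in exponential time whether a sorted tree system has a good annotation. If it has one, it has a good annotation that is \emph{regular}, i.e., has only finitely many non-isomorphic labelled subtrees.
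\end{lem}

\begin{proof}
A \emph{thread} picks one unknown at each node of a path leading away from a root. Suppose $p\preceq p'$ and the node of one is a proper descendant of the node of the other. By $(*)$ they are joined by a weakly monotone thread, which has a strict step if $p\prec p'$.

Consider also the following game. A position is a triple $(\alpha,a,b)$, where $a$ is $-\infty$ or an unknown of sort $\sS$ at $\alpha$, and $b$ is $+\infty$ or such an unknown. Player I may move to $(\alpha j,a',b')$ if $a\preceq a'$ and $b'\preceq b$. Alternatively he may \emph{split} by naming an unknown $p$ at $\alpha$ with $a\prec p\prec b$, and then II chooses $(\alpha,a,p)$ or $(\alpha,p,b)$. Player I wins if he splits infinitely often.

We claim that an annotation fails to be good iff one of the following holds. The first two conditions adapt those of~\cite{DD}.
\begin{enumerate}
\item[(1)] Some weakly decreasing thread of sort $\sN$ or $\sW$ has infinitely many strict steps.
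\item[(2)] Some weakly increasing thread of sort $\sN$ has infinitely many strict steps and stays $\preceq$ a weakly decreasing thread along the same path.
\item[(3)] Player I has a winning strategy from $(\alpha,-\infty,+\infty)$ for some root $\alpha$.
\end{enumerate}
Conditions (1) and (2) clearly violate goodness. Under (3), the split points in the plays of a winning strategy are ordered like the nodes of the full binary tree from left to right, that is, like~$\Q$.

Conversely, take an infinite strictly monotone sequence $(b_i)$ of unknowns. We may assume that it is a comb. By $(*)$ some unknown $p_i$ at $\alpha_{i+1}$ lies weakly between $b_i$ and $b_{i+1}$. Joining the $p_i$ gives a monotone thread with infinitely many strict steps. For decreasing sequences of sort $\sN$ or $\sW$ this yields~(1). Suppose the sequence has sort $\sN$ and increases below some~$a$. Start the thread at a node $\beta$ with $a\notin T_\beta$. By $(*)$, each of its members is the end of a weakly decreasing thread starting at~$\beta$. These finite threads stay above the increasing one, and K\"onig's lemma yields~(2).

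Finally, suppose there is a chain $C\cong\Q$ of sort~$\sS$. After shrinking it we may assume that it lies in one tree. Player I maintains a chain $C\cong\Q$ in $T_\alpha$ strictly between $a$ and~$b$. If $x\preceq p\preceq x'$ for some $p$ at $\alpha$ and $x,x'\in C$, he splits at $p$ and keeps the part of $C$ below $x$ or above $x'$, according to the answer. Otherwise $C$ lies in a single $T_{\alpha j}$. If $a\ne-\infty$, each $x\in C$ satisfies $a\preceq a'\preceq x$ for some $a'$ at~$\alpha j$. One $a'$ serves for a coinitial subset of $C$, and so lies strictly below all of~$C$. The same holds for $b$, so I can move to~$\alpha j$. Each member of $C$ has finite depth, so he eventually splits again. This proves the claim.

Conditions (1)--(3) are recognized on each tree by an alternating B\"uchi automaton with $O(r^2)$ states. Its complement is recognized by a non-deterministic parity automaton with exponentially many states and polynomially many priorities~\cite{MS}. Being an annotation is a local condition on labels from an alphabet of exponential size. Emptiness of the resulting automaton is decidable in exponential time, and if it accepts a tree then it accepts a regular one~\cite{GTW}. It remains to run this test for each root and each joint order type of the root tuples.
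\end{proof}

\subsection{Regular Annotations}\label{ss:reg}

The next proof uses the decomposition method by which Delhomm\'e~\cite{Del} and Khoussainov, Rubin and Stephan~\cite{KRS} bound the ranks of automatic orders. For the constructions of maps into $\omega$ and $\Z$ compare~\cite{DD,CKL,DQ}.

\begin{lem}\label{lem:reg}
A sorted tree system with a regular good annotation has a solution in $(\omega,\omega^n,\Z^n)$ for some~$n$.
\end{lem}

\begin{proof}
For unknowns $a,b\notin T_\alpha$, the \emph{profile} of $\alpha$ over $a,b$ consists of the labelled subtree at $\alpha$ and the relations $\preceq,\prec$ among $a$, $b$ and the unknowns at~$\alpha$. There are finitely many profiles. By $(*)$, the profile determines both relations on $T_\alpha\cup\{a,b\}$. Cutting the forest at a level deeper than $a$ and $b$, we obtain:
\begin{quote}
$(**)$ There is a finite list of structures such that every set $\{x\mid x\prec a\}$ and every interval $[a,b]=\{x\mid a\preceq x\preceq b\}$ is a finite union of copies of structures from the list.
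\end{quote}
We treat the three sorts separately.

\smallskip\noindent\textbf{Sort $\sN$.}
Map $a$ to the greatest length of a chain below~$a$. We have to show that it exists. If not, some $T_\alpha$ with $a\notin T_\alpha$ contains arbitrarily long chains below $a$, and hence such chains that are combs $(b_i,\alpha_i)$ within $T_\alpha$. In a long enough comb there are $i<j$ such that $\alpha_i$ and $\alpha_j$ have the same profile over $a$, and $b_i$ is related to the unknowns at $\alpha_i$ exactly as $b_j$ is to those at~$\alpha_j$.

The natural bijection $h:T_{\alpha_i}\to T_{\alpha_j}\subseteq T_{\alpha_i}$ preserves $\preceq$, $\prec$ and being below~$a$. The unknowns $h(b_i)$ and $b_j$ are related in the same way to the unknowns at~$\alpha_j$. Since $b_i\notin T_{\alpha_j}$ is $\prec$-comparable with $b_j$, it is by $(*)$ also $\prec$-comparable with $h(b_i)$. Thus $b_i,h(b_i),h^2(b_i),\dots$ is an infinite chain below $a$, a contradiction.

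\smallskip\noindent\textbf{Sort $\sW$.}
Map $a$ to its rank in the well-founded order $\prec$, which is the height of $\{x\mid x\prec a\}$. Heights satisfy $\hgt(Y\cup Z)\le\hgt(Y)\oplus\hgt(Z)$, where $\oplus$ is the natural sum. Indeed, the map
\[
x\mapsto\hgt\{y\in Y\mid y\prec x\}\oplus\hgt\{z\in Z\mid z\prec x\}
\]
is strictly increasing on $Y\cup Z$ and stays below this bound. So if some $a$ has rank $\omega^l$, one of the structures in $(**)$ has height exactly~$\omega^l$. This can happen for only finitely many~$l$. The ranks form an initial segment of the ordinals, and hence lie below some~$\omega^n$.

\smallskip\noindent\textbf{Sort $\sS$.}
Call a set $Y$ \emph{$0$-large} if it contains arbitrarily long finite chains. Call it \emph{$(l+1)$-large} if it contains arbitrarily long sequences $x_0,\dots,x_d$ such that each $Y\cap[x_i,x_{i+1}]$ is $l$-large. Supersets of $l$-large sets are $l$-large, and so $(l+1)$-large sets are $l$-large.

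If $Y\cup Z$ is $l$-large, then so is $Y$ or~$Z$. For $l=0$ this is clear. In the induction step, one of the two sets, say $Y$, is $l$-large in arbitrarily many intervals of suitable witnessing sequences. Pick a point of $Y$ in every second one of these intervals. The points obtained witness that $Y$ is $(l+1)$-large.

Choose $n$ such that all $n$-large structures in $(**)$ are $(n+1)$-large. Then every $n$-large interval is $(n+1)$-large. Let $\prec_0$ be $\prec$, and write $a\prec_{l+1}b$ if $[a,b]$ is $l$-large. These relations are contained in $\prec$ and absorb $\preceq$ on both sides. If $a\prec_{n+1}b$, there is an $x$ with $a\prec_{n+1}x\prec_{n+1}b$, and iterating this produces a chain isomorphic to~$\Q$. Therefore $\prec_{n+1}$ is empty.

It remains to show, by induction on $l$, that any set $Y$ without a pair in $\prec_l$ can be mapped into $\Z^l$ as required. For $l=0$ take the constant map. Suppose $Y$ has no pair in $\prec_{l+1}$. For $a\preceq b$ in $Y$ there is a greatest $d=d(a,b)$ for which some sequence $a\preceq x_0\prec_l\dots\prec_lx_d\preceq b$ exists. For $a\preceq b\preceq b'$ we have $d(a,b')\ge d(a,b)+d(b,b')$. Hence we can enumerate $Y$ and choose integers $g(a)$ one at a time so that $g(b)-g(a)\ge d(a,b)$ whenever $a\preceq b$. No fibre of $g$ has a pair in~$\prec_l$. Use $g$ as the most significant coordinate and apply the induction hypothesis to each fibre.
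\end{proof}

We can now combine the three steps.

\begin{thm}\label{th:tree}
For every non-empty linear order $L$, solvability of tree systems in $L$ is decidable in exponential time.
\end{thm}

\begin{proof}
If $\Q$ embeds into $L$, a system is solvable iff it has an annotation, which is tested as in Lemma~\ref{lem:aut}. Let $L$ be scattered. There are countably many systems and each solution uses countably many values, so we may assume that $L$ is countable. Fix $\sigma$ as in Lemma~\ref{lem:scheme}.

An element of an instance of $\sigma$ is given by an occurrence of $1$ in $\sigma$ together with, for each product containing that occurrence, an element of $\omega$, $\sW$ or~$\sS$. The occurrence can be coded by comparisons between additional coordinates of sort~$\sN$. The order is lexicographic, with reversed comparisons at $\omega^*$ and~$\sW^*$. It is thus defined on sorted tuples of a fixed length by a quantifier free formula that does not depend on the instance. Substituting this formula turns a tree system $\mathcal C$ into a sorted system $\mathcal C^\sigma$ of polynomial size. Now
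\[
\begin{array}{rl@{\qquad}l}
&\mathcal C\text{ is solvable in }L\\
\Longrightarrow&\mathcal C\text{ is solvable in an instance of }\sigma&\text{by Lemma~\ref{lem:scheme}}\\
\Longrightarrow&\mathcal C^\sigma\text{ has a good annotation}\\
\Longrightarrow&\mathcal C\text{ is solvable in some }\sigma[n]&\text{by Lemmas~\ref{lem:aut} and~\ref{lem:reg}}\\
\Longrightarrow&\mathcal C\text{ is solvable in }L&\text{by Lemma~\ref{lem:scheme}.}
\end{array}
\]
Lemma~\ref{lem:aut} decides the third statement in exponential time.
\end{proof}

Together with \eqref{eq:sk} and Proposition~\ref{prop:trans} this gives:

\begin{cor}\label{cor:val}
For every G\"odel set $V$, validity in $\G_V^\Delta$ of $\forall^*\exists\forall^*$ sentences with arbitrary function symbols is decidable in exponential time.
\end{cor}

\begin{rem}
The algorithm depends on a countable $V$ only through the finite expression $\sigma$, whose existence was proved non-constructively. All uncountable G\"odel sets contain a copy of $\Q$ and share one algorithm.
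\end{rem}

\section{Satisfiability}\label{sec:sat}

Until Corollary~\ref{cor:sat} let $V=[0,1]$. The sentence $\exists x\forall y(P(x)\wedge\neg\Delta P(y))$ is 1-satisfiable, but no single witness for $x$ gives it the value~$1$. For this reason the Skolem functions of~\cite{BCF12} take additional universally quantified arguments, which destroy the one-variable form. We use a version of their method in which these arguments become an index, and then exploit the symmetry between indices.

\subsection{Indexed Skolemization}

Let $F=\pre M$ be prenex. We assume that the signature contains a constant. Let $M^S(\bar y)$ result from replacing the existential variables of $F$ by the usual Skolem terms, and put
\[
\varphi(\bar y)\ =\ \bigl(c<\top\ \wedge\ c<\val{M^S(\bar y)}\bigr).
\]
Call the new $0$-ary predicate $c$ and the Skolem symbols \emph{private}. For $i\in\Q$, let $\varphi^i$ arise by attaching the index $i$ to all private symbols. Automorphisms of $(\Q,<)$ act on ground terms and atoms through their indices. A finite set $J\subseteq\Q$ \emph{supports} an object if every automorphism that fixes $J$ pointwise fixes the object.

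An \emph{arrangement} is a linear preorder of the ground atoms, with $\bot$ least and $\top$ greatest, that satisfies all ground instances of all~$\varphi^i$. It is \emph{invariant} if all automorphisms of $\Q$ preserve it.

\begin{lem}\label{lem:EM}
The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $F$ is 1-satisfiable.
\item[\rm(ii)] In some arrangement, every atom $A<\top$ satisfies $A<c^i$ for some $i$.
\item[\rm(iii)] In some invariant arrangement, every atom $A<\top$ satisfies $A<c^i$ whenever $i$ exceeds all indices of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(i)$\Rightarrow$(iii) is the argument of Ehrenfeucht and Mostowski~\cite{EM}. By Lemma~\ref{lem:thr}, a model of $F$ expands to a model of all $\forall\bar y\,\varphi^n$, $n\in\omega$, with $c^n=1-2^{-n}$. Finitely many of the requirements in (iii) mention only finitely many atoms. Consider the order-preserving re-indexings of these atoms by natural numbers. Thin out $\omega$ so that each of them that has value below $1$ is smaller than $c^n$ for all later~$n$. By Ramsey's theorem, thin it out further so that their comparisons depend only on the order pattern of the indices. The finitely many requirements are now met, and (iii) follows by compactness.

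(iii)$\Rightarrow$(ii) is trivial. Under (ii) the classes below $\top$ form a countable order without a maximum, in which the $c^i$ are cofinal. Embed the arrangement into $[0,1]$ with $\bot\mapsto0$, $\top\mapsto 1$ and $\sup_ic^i=1$. By Lemma~\ref{lem:thr} the resulting Herbrand interpretation is a model of~$F$.
\end{proof}

We now compute with sets and relations that are \emph{definable} in $(\Q,<)$, as in the theory of sets with atoms~\cite{BKL}. This means that their members are coded by tuples of rationals of bounded length with a tag from a finite set, and that membership and equality are expressed by parameter-free first-order formulas. By quantifier elimination, first-order statements about definable sets are decidable, and a definable set has only finitely many definable subsets. All definitions below are obtained effectively from~$F$.

\begin{prop}\label{prop:BS}
1-satisfiability of $\exists^*\forall^*$ sentences without function symbols of positive arity is decidable.
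\end{prop}

\begin{proof}
The ground atoms form a definable set with finitely many orbits of pairs. So there are finitely many invariant binary relations on it, all of them definable. For each, condition (iii) is a first-order statement.
\end{proof}

\subsection{One Universal Quantifier}

Let $F$ have prefix $\exists^*\forall\exists^*$, and apply Remark~\ref{rem:P} to~$F$. Then $\varphi$ has one variable. Choose $s_1,\dots,s_k$ and $U$ as in Proposition~\ref{prop:trans}, and let $s^i_j$ and $s^i_w$ be the indexed copies. Call $s_j$ \emph{shared} if it contains no private symbol, and \emph{private} otherwise.

Define $E$ as before, but for all $\varphi^i$ and all contexts $s_j^i$ together. By Lemma~\ref{lem:unif} it has finitely many orbits, and each of its members has at most two indices. The \emph{parameters} are the $0$-ary atoms and the terms $s^i_w(e)$ with $i\in\Q$, $w\in U$ and $e\in E$. Each has at most three indices.

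A \emph{pattern} is an invariant linear preorder of the parameters, with $\bot$ least and $\top$ greatest, in which every parameter below $\top$ is strictly below some~$c^i<\top$. As in Proposition~\ref{prop:BS}, the finitely many patterns can be listed.

\begin{lem}\label{lem:cut}
If a downward closed set $D$ in a pattern has a finite support, then it has a support of size at most three.
\end{lem}

\begin{proof}
Let $J\ne\emptyset$ be a minimal support, and choose disjoint open intervals $I_j\ni j$ for $j\in J$. The automorphisms that move only points of $I_j$ generate, together with those that fix $J$, all automorphisms that fix $J\setminus\{j\}$. Indeed, one first brings the image of $j$ into $I_j$ while fixing $J$, and then moves it back to~$j$. By minimality some $\pi_j$ that moves only points of $I_j$ satisfies $\pi_jD\ne D$.

Downward closed sets are linearly ordered by inclusion. After inverting $\pi_j$ if necessary, we thus have $\pi_jD\supsetneq D$, and some parameter $p\notin D$ belongs to all~$\pi_jD$. Then $\pi_jp\ne p$, so $p$ has an index in each~$I_j$. Hence $|J|\le3$.
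\end{proof}

Fix a pattern. A \emph{cut} is a finitely supported, downward closed set of parameters that contains $\bot$ and omits some~$c^i$. Let $K$ be the linear order obtained from the classes of parameters by inserting a copy $\{D\}\times\Q$ of the rationals at each cut~$D$. An automorphism $\pi$ of the indices acts on $K$, with $\pi(D,q)=(\pi D,q)$.

\begin{defi}
A \emph{state} is a family $\tau=(\tau_{i,w})_{i\in\Q,\,w\in U}$ in $K$ such that
\begin{itemize}
\item $\tau_{i,\varepsilon}$ does not depend on $i$;
\item each $\varphi^i$ holds when $s^i_w(y)$ is read as $\tau_{i,w}$;
\item for some $J$ of size at most $3|U|+1$ we have $\tau_{\pi i,w}=\pi\tau_{i,w}$ whenever $\pi$ fixes $J$ pointwise.
\end{itemize}
For private $s_j$, a state $\tau'$ is an \emph{$s^i_j$-successor} of $\tau$ if $\tau'_{i,w}=\tau_{i,jw}$ for all $jw\in U$. For shared $s_j$ we require these equations for all~$i$. A set of states is \emph{closed} if each member has a successor in it for every context~$s^i_j$. For $e\in E$, let $\tau^e_{i,w}$ be the class of the parameter $s^i_w(e)$.
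\end{defi}

\begin{lem}\label{lem:closed}
$F$ is 1-satisfiable iff, for some pattern, some closed set of states contains all $\tau^e$ with $e\in E$.
\end{lem}

\begin{proof}
$(\Leftarrow)$ Assign a state $\tau^t$ from the closed set to every ground term $t\notin E$, by induction. If $t=s^i_j(t')$, the context and $t'$ are unique, and we take an $s^i_j$-successor of $\tau^{t'}$. Otherwise take any member. Inside $E$ the successor equations hold by definition. Give $t$ the value $\tau^t_{i,\varepsilon}\in K$. Then $s^i_w(t)$ has the value $\tau^t_{i,w}$, so all $\varphi^i(t)$ hold. Every element of $K$ below $\top$ lies strictly below some $c^i$, and Lemma~\ref{lem:EM}(ii) applies.

$(\Rightarrow)$ Take an arrangement as in Lemma~\ref{lem:EM}(iii), but indexed by the lexicographic order $\Q\times\Q\cong\Q$. Identify $i\in\Q$ with $(i,0)$, and let the automorphisms of $\Q$ act on first components. The parameters with indices in $\Q$ form a pattern. A ground term $t$ is supported by the set $J_t$ of first components of its indices. So $t$ is equivalent to a parameter of the pattern or determines a cut~$D$. Let $q$ be an order embedding of the classes of ground terms into~$\Q$. Define $t^q\in K$ to be the class of that parameter in the first case, and $(D,q(t))$ in the second. This map preserves all comparisons among terms and parameters.

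Let $J\supseteq J_t$ have size at most $3|U|+1$. Let $R$ consist of $J$ and one point from each interval of $\Q\setminus J$. Define $\tau=[t,J,R,q]$ by
\[
\tau_{\pi i,w}=\pi\bigl(s^i_w(t)^q\bigr)\qquad\text{for $i\in R$ and $\pi$ fixing $J$ pointwise.}
\]
This is well defined because $J\cup\{i\}$ supports $s^i_w(t)^q$, and it is a state. Let $X$ be the set of all such states. It is invariant under automorphisms of $\Q$, and it contains $\tau^e=[e,J_e,R,q]$ for $e\in E$. We show that $X$ is closed.

For shared $s_j$, a successor of $[t,J,R,q]$ is $[s_j(t),J,R,q]$. For private $s^i_j$ we may assume $i\in R$, by invariance. Put $t'=s^i_j(t)$. The set $J_{t'}$ may be too large, and we use the second components of the indices to shrink it.

For $w\in U$ consider the position of $u_w=s^i_w(t')$ among \emph{all} parameters with indices in $\Q\times\Q$. Either $u_w$ is equivalent to one of them, or Lemma~\ref{lem:cut} applies. In both cases the position is supported by at most three indices. Let $I\subseteq\Q\times\Q$ consist of these indices, for all $w\in U$, and of $(i,0)$. Let $J'$ be the set of first components of $I$, so that $|J'|\le3|U|+1$.

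Every interval of the complement of $I$ has an endpoint in $I$, and hence contains infinitely many points of $J'\times\Q$. So some automorphism $\rho$ of $\Q\times\Q$ fixes $I$ pointwise and moves all indices of $t'$ into $J'\times\Q$. Then $s^i_w(\rho t')=\rho u_w$ has the same position among the parameters as~$u_w$. With $q'=q\circ\rho^{-1}$ we get $s^i_w(\rho t')^{q'}=u_w^q$. Since $i\in J'$, any state $[\rho t',J',R',q']$ is the required successor.
\end{proof}

\begin{thm}\label{th:sat}
1-satisfiability in $\G^\Delta_{[0,1]}$ of $\exists^*\forall\exists^*$ sentences with arbitrary function symbols is decidable.
\end{thm}

\begin{proof}
Fix a pattern. A cut with a given support is a union of orbits of parameters under the stabilizer of that support, and there are finitely many such orbits. By Lemma~\ref{lem:cut}, $K$ is therefore definable.

A state is determined by $J$ and by one entry $\tau_{i,w}$ for each $w$ and each of the $2|J|+1$ positions of $i$ relative to~$J$. Such an entry is supported by $J\cup\{i\}$, so it is described by a finite tag and at most one further rational. Thus the states, the successor relations and the families $\tau^e$ are definable.

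Start with all states, and repeatedly delete those that lack some successor among the remaining ones. This gives a decreasing sequence of definable sets. It becomes constant after finitely many steps, at the greatest closed set. Test whether this set contains all $\tau^e$, and do so for every pattern. By Lemma~\ref{lem:closed} this decides~$F$.
\end{proof}

\begin{cor}\label{cor:sat}
Proposition~\ref{prop:BS} and Theorem~\ref{th:sat} hold for $\G_V^\Delta$ whenever $1$ is isolated in $V$ or every neighbourhood of $1$ in $V$ is uncountable.
\end{cor}

\begin{proof}
In the second case the embedding in Lemma~\ref{lem:EM} can be chosen inside $V$, so the 1-satisfiable prenex sentences are the same as for $[0,1]$. In the first case, by Lemma~\ref{lem:thr}, $\pre M$ is 1-satisfiable iff $\forall\bar y(\top\le\val{M^S})$ has a $V$-model. For the first class this is a question about finitely many ground atoms. For the second, use Proposition~\ref{prop:trans} and Theorem~\ref{th:tree}.
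\end{proof}

\section{The Classification}\label{sec:class}

\subsection{Undecidable Prefixes}

A monadic predicate defines an equivalence relation through equality of truth values. This is the source of the undecidability results in~\cite{BCF07,BCP09}; for the effect of equivalence relations on two-variable logic see~\cite{KO}. We need an encoding that reaches the shortest prefixes. The following lemma removes $\Delta$ without changing the number of quantifiers.

\begin{lem}\label{lem:nodelta}
Let $\psi$ be an order formula without $\bot$ and~$\top$. One can compute a $\Delta$-free, quantifier free formula $\psi^\circ$ with the following properties. If $\pre\psi$ has a model with values in $V\cap[0,c]$ for some $c<1$, then $\pre^d\psi^\circ$ is not valid in~$\G_V$. If $\pre^d\psi^\circ$ is not valid in $\G_V$, then $\pre\psi$ has a model with values in $(V\cap[0,c])\cup\{1\}$ for some $c<1$.
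\end{lem}

\begin{proof}
Write $\psi$ without negations. Exchange $\wedge$ and $\vee$, replace $A<B$ by $B\to A$, and replace $A\le B$ by $(A\to B)\to B$. Let $c<1$. Then $\val{B\to A}\le c$ iff $A<B$ and $A\le c$. Also $\val{(A\to B)\to B}\le c$ iff $A\le B\le c$. So $\psi$ implies $\val{\psi^\circ}\le c$ when all atoms have values at most~$c$. Conversely, $\val{\psi^\circ}\le c$ implies that $\psi$ holds once all values above $c$ are changed to~$1$. Now apply Lemma~\ref{lem:thr}.
\end{proof}

\begin{prop}\label{prop:undec}
Let $V$ be infinite. Validity in $\G_V$ is undecidable for sentences with monadic predicates and prefix $\exists\exists\forall$. The same holds for the prefix $\exists\forall\exists$ and, given one unary function symbol, for~$\exists\exists$. For the three dual classes, 1-satisfiability in $\G_V^\Delta$ is undecidable.
\end{prop}

\begin{proof}
A configuration of a deterministic Turing machine $T$ consists of a state, a scanned symbol, and two arbitrary infinite words to the left and right of the head. The machine is \emph{immortal} if some configuration starts an infinite computation. Immortality is undecidable~\cite{Hoo}.

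Using monadic predicates, let each element $x$ carry truth values $\ell(x)$, $r(x)$, $u_j(x)$, $v_j(x)$ for $j=1,2$. Let it also carry a machine state $q(x)$ and tape symbols $a(x),a_1(x),a_2(x)$, coded by comparisons between further predicates. The two triples $(u_j(x),a_j(x),v_j(x))$ are the \emph{records} of~$x$. A record $(u,a,v)$ is meant to say that the word named $u$ is $a$ followed by the word named~$v$.

Let $\mathrm{Cons}(x,y)$ say that a record of $x$ and a record of $y$ are equal whenever their first components are equal. Let $\mathrm{Step}(x,z)$ say that $T$ has an instruction for $q(x),a(x)$, that $q(z)$ is its new state, and that, if it writes $b$ and moves right, the records of $x$ are
\[
(\ell(z),b,\ell(x))\quad\text{and}\quad(r(x),a(z),r(z)).
\]
For a move to the left exchange $\ell$ and~$r$. Put
\[
\Psi_T\ =\ \forall x\exists z\,\mathrm{Step}(x,z)\ \wedge\ \forall x\forall y\,\mathrm{Cons}(x,y).
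\]
This sentence has prenex forms with prefixes $\forall\forall\exists$ and $\forall\exists\forall$. Replacing $z$ by $f(x)$ gives the prefix~$\forall\forall$.

In a model of $\Psi_T$ the records define a partial map $u\mapsto(a,v)$. Extend it to a total map on the truth values. Then every value names an infinite word, every element names a configuration, and $\mathrm{Step}$ leads to the next configuration. So $T$ is immortal. Conversely, an infinite computation gives a model with values in any prescribed infinite set: take its configurations as elements, and name the countably many words in them by distinct values.

The formulas $\Delta(A\to B)$ and $\neg\Delta(B\to A)$ express $A\le B$ and $A<B$, so the claim on satisfiability follows. If $V\cap[0,c]$ is infinite for some $c<1$, Lemma~\ref{lem:nodelta} gives the claim on validity.

Otherwise that lemma reduces to non-validity the question whether a prenex order sentence has a model with finitely many values. Add a predicate $t$ and change $\mathrm{Step}(x,z)$ as follows. If $x$ is not halting, require in addition $t(x)<t(z)$. If $x$ is halting, require that $q(z)$ is initial, $a(z)$ is blank, $\ell(z)=r(z)$, and both records of $x$ are $(\ell(z),\mathrm{blank},\ell(z))$. With finitely many values $t$ cannot increase forever. Following the steps, we therefore reach the initial configuration on the blank tape and later a halting one. Conversely, a halting computation on the blank tape gives a finite model. So the question is undecidable.
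\end{proof}

\subsection{The Main Theorem}

Fix a recursive signature with infinitely many predicate symbols of positive arity. Call a prefix \emph{tame} if it contains at most one~$\exists$. If the signature has no function symbol of positive arity, call the prefixes in $\forall^*\exists^*$ tame as well.

\begin{thm}\label{th:main}
Let $V$ be an infinite G\"odel set and $\Pi$ a recursive set of prefixes.
\begin{enumerate}
\item[\rm(a)] In both $\G_V$ and $\G_V^\Delta$, validity of the sentences with prefix in $\Pi$ is decidable iff every prefix in $\Pi$ is tame.
\item[\rm(b)] In both logics, validity of $\forall^*\exists\forall^*$ sentences is \EXP-complete, both with and without function symbols.
\item[\rm(c)] If 1-satisfiability in $\G_V^\Delta$ of the sentences with prefix in $\Pi$ is decidable, then the dual of every prefix in $\Pi$ is tame. The converse holds for $V=[0,1]$, and more generally whenever $1$ is isolated in $V$ or has only uncountable neighbourhoods in~$V$.
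\end{enumerate}
\end{thm}

\begin{proof}
(a) Corollary~\ref{cor:val} covers the prefixes with at most one~$\exists$. For $\forall^*\exists^*$ without function symbols, Lemma~\ref{lem:thr} and Skolemization leave finitely many ground atoms, whose possible orders can be inspected (cf.~\cite{GBL}). A prefix that is not tame contains $\exists\exists$ as a subsequence. In the absence of function symbols it even contains $\exists\exists\forall$ or $\exists\forall\exists$. Apply Proposition~\ref{prop:undec}, adding vacuous quantifiers and repeating the argument of symbols of higher arity.

(b) The upper bound is Corollary~\ref{cor:val}. Classical validity of monadic $\forall^*\exists\forall^*$ sentences is \EXP-hard~\cite{Lew,BGG}. It reduces to validity in $\G_V$ by putting $\neg\neg$ in front of every atom.

(c) Argue as in (a), using Proposition~\ref{prop:undec} and Corollary~\ref{cor:sat}.
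\end{proof}

\begin{rem}
The omitted cases behave classically. For finite $V$, order formulas translate into classical formulas with one predicate for each predicate symbol and truth value. So the decidable prefixes for the full language, with or without function symbols, are the classical ones. Without $\Delta$, 1-satisfiability of prenex sentences coincides with classical satisfiability (cf.~\cite{BCP09}): use Lemma~\ref{lem:thr} with $c=0$ and change all positive values of atoms to~$1$.
\end{rem}

\section{Conclusion}

All infinite-valued G\"odel logics have the same decidable prefixes for validity, with or without $\Delta$, although they disagree on very simple sentences with these prefixes. On $\forall^*\exists\forall^*$ sentences each of them has the complexity of classical logic. This includes the logics whose prenex fragments admit no complete calculus. The reason is that such sentences can see only a finite description of the set of truth values. For the logic studied in~\cite{BCF12} we have determined exactly the prefixes for which either of its two semi-decision procedures can be replaced by a terminating one.

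Some questions remain. We have not proved the converse in Theorem~\ref{th:main}(c) when $1$ is a limit point with a countable neighbourhood, as in~$V_\uparrow$. There the compactness argument of Lemma~\ref{lem:EM} is not available. We have also not determined the complexity of the satisfiability problem in Theorem~\ref{th:sat}, or refined the classification to fixed finite signatures.

\end{document}
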